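\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\vdl}{vdl}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}

\title{$*$-regularity Results for Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every virtually solvable discrete group $G$ is $*$-regular, that is, each closed ideal of $C^*(G)$ is the closure of its intersection with $\ell^1(G)$. It follows that a linear group is $*$-regular exactly when it is amenable, and that twisted transformation groupoids of virtually solvable groups have $*$-regular convolution algebras.
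\end{abstract}

\maketitle

\section{Introduction}

A reduced Banach $*$-algebra $\A$ is dense in its enveloping $C^*$-algebra $C^*(\A)$, and one would like to know how much of the ideal structure of $C^*(\A)$ can be seen in $\A$. The algebra is \emph{$C^*$-unique} if it meets every nonzero closed ideal of $C^*(\A)$ nontrivially. It is \emph{$*$-regular} if every closed ideal $I$ of $C^*(\A)$ is the closure of $I\cap\A$. The second property amounts to $C^*$-uniqueness of $\A/\ker\pi$ for every $*$-representation $\pi$, see \cite{Barnes}. A locally compact group $G$ is called $*$-regular or $C^*$-unique when $L^1(G)$ is, and either property forces $G$ to be amenable.

Boidol, Leptin, Sch\"urman and Vahle \cite{BLSV} proved in 1978 that groups of polynomial growth are $*$-regular. Boidol added the semidirect products of two abelian groups \cite{BoidolSolv} and determined the connected $*$-regular groups \cite{BoidolConn}. Solvable Lie groups need not be $*$-regular \cite{BoidolExp}. Later work includes direct products \cite{HKV} and Fell bundles over groups of polynomial growth \cite{Flores}.

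For discrete groups of exponential growth, recent progress has concerned the weaker property. Austad and Ortega \cite{AO} related $C^*$-uniqueness of \'etale groupoids to their isotropy groups. Building on this, Austad and Raum \cite{AR} proved that virtually polycyclic groups and metabelian groups are $C^*$-unique. Leung and Ng \cite{LN} had asked whether every amenable discrete group is $C^*$-unique, and Austad and Thiel \cite{AT} ask whether every such group is $*$-regular. To our knowledge the latter question was open even for polycyclic groups. We answer it for all virtually solvable groups.

\begin{thmx}[cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be a discrete group whose finitely generated subgroups are virtually solvable. Then $G$ is $*$-regular.
\end{thmx}

For these groups, then, weak containment of unitary representations and the topology of $\Prim C^*(G)$ are determined by kernels in $\ell^1(G)$. By the Tits alternative, the theorem settles the question for linear groups over arbitrary fields. It also shows that $\ell^1(X\rtimes G,\sigma)$ is $*$-regular for every action of such a group on a locally compact Hausdorff space and every continuous $2$-cocycle $\sigma$. We do not decide the question for general amenable groups. Its extension to reduced $C^*$-algebras of arbitrary discrete groups, also proposed in \cite{AT}, has a negative answer, see Example \ref{ex:nonexact}.

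To prove $*$-regularity one needs functions in $\ell^1(G)$ which vanish on a given closed subset of $\Prim C^*(G)$ but not at a given point outside it. Under polynomial growth they come from Dixmier's functional calculus \cite{Dixmier}, which is not available here. We obtain them indirectly. Starting from the $C^*$-seminorm of a representation $\pi$, we reach the quotient norm of $\ell^1(G)/\ker\pi$ by a transfinite sequence of equivalent renormings and increasing limits. We then show that no new character of a subgroup becomes continuous along the way. At limit stages this is a statement about almost invariant vectors in Banach spaces, which we prove by induction on the derived length. The passage to stabilizers and central characters in our inductions follows the pattern of the Mackey machine, and a groupoid form of it is used in \cite{AR}.

The paper is arranged as follows. Section \ref{sec:prelim} contains the material we need on $*$-regularity, weak containment, commutator forms and Banach modules. In Section \ref{sec:main} we state and prove the main theorem. Section \ref{sec:examples} treats linear groups, twisted transformation groupoids and the non-amenable counterexample.

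\section{Preliminaries}\label{sec:prelim}

\subsection{$*$-regularity for Banach $*$-algebras}
It is convenient to define $*$-regularity through representations.

\begin{defn}
A Banach $*$-algebra $\A$ is \emph{$*$-regular} if, whenever $\pi$ and $\rho$ are $*$-representations of $\A$ on Hilbert spaces with $\ker\pi\subseteq\ker\rho$, we have $\|\rho(a)\|\le\|\pi(a)\|$ for all $a\in\A$.
\end{defn}

For reduced $\A$ this agrees with the definition in the introduction. It is also equivalent to $P\mapsto P\cap\A$ being a homeomorphism of $\Prim C^*(\A)$ onto its image, with the hull-kernel topologies \cite[Section 2]{AT}.

\subsection{States and weak containment}
From now on groups are discrete and their representations are unitary. A \emph{character} is a homomorphism into $\T$, and $1_G$ is the trivial character. We put $[a,b]=aba^{-1}b^{-1}$ and regard $G$ as a subset of $\ell^1(G)$. For a representation $\pi$ we write $\ker_1\pi$ for its kernel in $\ell^1(G)$. Weak containment $\rho\prec\pi$ means that $\|\rho(f)\|\le\|\pi(f)\|$ for all $f\in\C[G]$. We refer to \cite[Appendices C, F and G]{BHV} for background.

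Let $S(\pi)$ be the state space of the $C^*$-algebra generated by $\pi(G)$, viewed as a set of positive definite functions on $G$. It is convex, compact for pointwise convergence, and invariant under conjugation. A state $\varphi$ of $C^*(G)$, with GNS representation $(\pi_\varphi,\xi_\varphi)$, lies in $S(\pi)$ if and only if $\pi_\varphi\prec\pi$. For a subgroup $K$, restriction maps $S(\pi)$ onto $S(\pi|_K)$.

If $\varphi|_K$ is a character $\eta$, then $\xi_\varphi$ is an eigenvector for $K$, so
\begin{equation}\label{eq:mult}
\varphi(kg)=\eta(k)\varphi(g)=\varphi(gk),\qquad k\in K,\ g\in G.
\end{equation}
Suppose in addition that $K$ is normal. Then $\varphi$ vanishes outside the stabilizer of $\eta$, and if $\eta$ is $G$-invariant, $K$ acts in $\pi_\varphi$ by the scalars $\eta$.

For an amenable subgroup $D$ we fix a two-sided invariant mean on $D$, and let $\varphi^D(g)$ be the mean of $d\mapsto\varphi(dgd^{-1})$. If $\varphi\in S(\pi)$, then $\varphi^D\in S(\pi)$, and $\varphi^D$ is invariant under conjugation by $D$.

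The next lemma is a well-known positivity argument.

\begin{lemma}\label{lem:positive}
Let $\pi$ be a representation of an amenable group $G$. Suppose that for every finite $F\subseteq G$ some $\varphi\in S(\pi)$ is nonnegative on $F$. Then $1_G\prec\pi$.
\end{lemma}

\begin{proof}
By compactness some $\varphi\in S(\pi)$ is nonnegative on $G$. Let $\mu$ be a finitely supported symmetric probability measure with $\mu(e)\ge1/2$. Then
\[
\|\pi(\mu)\|^{2n}\ge\varphi(\mu^{*2n})\ge\mu^{*2n}(e),
\]
so $\|\pi(\mu)\|=1$ by Kesten's criterion. Since $\pi(\mu)\ge0$, there are unit vectors $\xi$ with $\langle\pi(\mu)\xi,\xi\rangle$ arbitrarily close to $1$. These are almost invariant under the support of $\mu$.
\end{proof}

We also need the solution of the Effros--Hahn conjecture by Sauvageot and Gootman--Rosenberg \cite{GR}, see \cite[Theorem 8.21]{Williams}. For a countable amenable group $G$ acting on a compact metrizable space $X$, it says that every primitive ideal of $C(X)\rtimes G$ is the kernel of a representation induced from $(\mathrm{ev}_x,\kappa)$, where $x\in X$ and $\kappa$ is a representation of the stabilizer $G_x$. We use it in the following form.

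\begin{prop}\label{prop:EH}
Let $\rho$ be an irreducible representation of a countable amenable group $G$, and let $R$ be a normal subgroup with $\rho(R)$ abelian. Then there are a character $x$ of $R$ and a representation $\kappa$ of its stabilizer $G_x$ such that $\kappa|_R=x\cdot1$ and $\rho$ is weakly equivalent to $\Ind_{G_x}^G\kappa$.
\end{prop}

\begin{proof}
Let $X$ be the group of characters of $R$. Then $\rho$ defines an irreducible representation of $C(X)\rtimes G$ in which each $r\in R$ has the same image as the function $x\mapsto x(r)$. Apply the theorem above to its kernel. The induced representation satisfies the same relations, which gives $\kappa(r)=x(r)1$.
\end{proof}

\subsection{Virtually solvable groups and commutator forms}\label{sec:forms}
For a virtually solvable group $G$, let $\vdl(G)$ be the least derived length of a solvable subgroup of finite index. It vanishes exactly for finite groups. It does not increase under passage to subgroups or quotients, and it is unchanged under passage to subgroups of finite index.

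If $Z$ is normal in $G$ and $\vdl(G/Z)=d\ge1$, then $G$ has a normal subgroup $B$ with
\begin{equation}\label{eq:B}
[B,B]\subseteq Z\subseteq B,\qquad \vdl(G/B)<d.
\end{equation}
Indeed, take a normal subgroup of finite index and derived length $d$ in $G/Z$, and let $B/Z$ be the last nontrivial term of its derived series.

Now let $Z\subseteq B$ be any normal subgroups of $G$ with $[B,B]\subseteq Z$, and let $y$ be a $G$-invariant character of $Z$. Then $(b,b')\mapsto y([b,b'])$ is a $G$-invariant bicharacter of $B$. Put
\[
R_y=\{b\in B: y([b,b'])=1\text{ for all }b'\in B\},\qquad V_y=B/R_y.
\]
The group $V_y$ is abelian, and we write it additively. It carries an action of $G$ and a nondegenerate invariant bicharacter. For $g\in G$ let
\[
\nu_y(g)=|(g-1)V_y|\in\N\cup\{\infty\}.
\]
This is also the index of the subgroup of $V_y$ fixed by $g$. The function $\nu_y$ is submultiplicative and invariant under inversion and conjugation.

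Part (ii) below is a quantitative form of an argument familiar from the study of traces on groups, see for instance \cite{Bekka}.

\begin{lemma}\label{lem:forms}
Keep the notation above.
\begin{enumerate}
\item[(i)] Let $\Gamma=\langle g_1,\dots,g_k\rangle$ with $m=\prod_i\nu_y(g_i)<\infty$. Then the subgroup of $V_y$ fixed by $\Gamma$ has index at most $m$, and $\Gamma$ acts on $V_y$ through a group of order at most $m^m$.
\item[(ii)] Let $D$ be a subgroup of $B$ which contains $R_y$ and has index at most $m$. Let $\psi$ be a state on $G$ which is invariant under conjugation by $D$ and satisfies $\psi|_Z=y$. Then $|\psi(g)|^2\le m^2/\nu_y(g)$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fixed subgroup $U$ is the intersection of the subgroups fixed by the $g_i$, so it has index at most $m$. The group $W=\sum_i(g_i-1)V_y$ has order at most $m$, and $\Gamma$ acts trivially on $V_y/W$. The action of $\gamma\in\Gamma$ is therefore determined by the map $\gamma-1\colon V_y/U\to W$.

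(ii) Let a bar denote images in $V_y$. By nondegeneracy, the annihilator $\bar D^\perp$ has order at most $m$. For $b\in B$ and $d\in D$ we have $\psi(b)=\psi(dbd^{-1})=y([d,b])\psi(b)$. Hence $\psi(b)=0$ unless $\bar b\in\bar D^\perp$.

The group $(g-1)\bar D$ has at least $\nu_y(g)/m$ elements, so it meets at least $\nu_y(g)/m^2$ cosets of $\bar D^\perp$. Take $d_1,\dots,d_r\in D$ such that the elements $(g-1)\bar d_i$ lie in distinct cosets, and put $g_i=d_igd_i^{-1}$. For $i\ne k$, the element $g_ig_k^{-1}=[d_i,g][d_k,g]^{-1}$ lies in $B$ and has image outside $\bar D^\perp$. Thus the vectors $\pi_\psi(g_i)^*\xi_\psi$ are orthonormal. Their inner products with $\xi_\psi$ all have modulus $|\psi(g)|$, and Bessel's inequality gives $r|\psi(g)|^2\le1$.
\end{proof}

\subsection{Banach modules}
Let $p$ be a submultiplicative seminorm on $\ell^1(G)$. A character $\eta$ of a subgroup $K$ is \emph{bounded by $p$} if $|\eta(f)|\le p(f)$ for all $f\in\ell^1(K)$. Taking powers of $f$ shows that it suffices to have this inequality up to a constant factor.

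A \emph{$G$-module} is a complex Banach space $Y$ on which $G$ acts by linear isometries. A character is \emph{bounded by $Y$} if it is bounded by the operator seminorm of $\ell^1(G)$ on $Y$. Submodules are assumed closed. A character bounded by a subquotient of $Y$ is bounded by $Y$. A sequence $(Y_n)$ of $G$-modules \emph{has almost invariant vectors} if there are unit vectors $v_n\in Y_n$ with $\|gv_n-v_n\|\to0$ for every $g\in G$.

For a subgroup $M$, let $Y(M)$ be the closed span of the vectors $w-mw$ with $w\in Y$ and $m\in M$. We call $M$ \emph{active} on $Y$ if $1_M$ is not bounded by $Y$. This property passes to subquotients. Consider a character which is bounded by $Y$ and whose domain contains $M$. It is nontrivial on $M$ if $M$ is active, and it is trivial on $M$ if $M$ acts trivially.

For an abelian group $M$ we use two classical facts \cite[Section 2.6]{Rudin}. The algebra $\ell^1(M)$ is regular. Moreover, an element whose Fourier transform vanishes at $1_M$ is a norm limit of elements whose Fourier transforms vanish near $1_M$.

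\begin{lemma}\label{lem:active}
Let $M_1,\dots,M_k$ be central subgroups of $G$, and let $Y$ be a $G$-module. Suppose $v\in Y$ satisfies $\dist(v,Y(M_i))<\delta$ for all $i$. Then there is a submodule $Y'$ on which every $M_i$ is active, such that $\dist(v,Y')\le3^k\delta$.
\end{lemma}

\begin{proof}
Averages over F\o lner sets of $M_i$ are contractions which tend strongly to zero on $Y(M_i)$. So there is a probability measure $\mu_i$ on $M_i$ with $\|\mu_iv\|<\delta$. Approximating $1-\mu_i$, we find $h_i\in\ell^1(M_i)$ such that $\widehat{h_i}$ vanishes near $1_{M_i}$, $\|h_i\|_1\le3$ and $\|h_iv-v\|<\delta$.

Choose $u_i\in\ell^1(M_i)$ with $\widehat{u_i}(1_{M_i})=1$ and $u_ih_i=0$. Let $Y'$ be the common kernel of the $u_i$. This is a submodule on which each $M_i$ is active. It contains $h_1\cdots h_kv$, which lies within $3^k\delta$ of $v$.
\end{proof}

\section{$*$-regularity for virtually solvable groups}\label{sec:main}

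Our main theorem is the following, and its proof takes up this section.

\begin{thm}\label{thm:main}
Let $G$ be a discrete group whose finitely generated subgroups are virtually solvable. If $\pi$ and $\rho$ are representations of $G$ with $\ker_1\pi\subseteq\ker_1\rho$, then $\rho\prec\pi$. In other words, $\ell^1(G)$ is $*$-regular.
\end{thm}

We first treat the case $\rho=1_G$. The starting point is a principle valid in any Banach algebra $\A$. Let $\mathcal N(\A)$ be the set of submultiplicative seminorms on $\A$ which are dominated by the norm.

\begin{lemma}\label{lem:seminorm}
Let $\mathcal C\subseteq\mathcal N(\A)$ have the following properties.
\begin{enumerate}
\item[(a)] If $p\in\mathcal C$, $q\in\mathcal N(\A)$ and $q\le2p$, then $q\in\mathcal C$.
\item[(b)] The pointwise supremum of a nonempty chain in $\mathcal C$ lies in $\mathcal C$.
\end{enumerate}
Then for each $p\in\mathcal C$ the quotient seminorm $f\mapsto\dist(f,\ker p)$ lies in $\mathcal C$.
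\end{lemma}

\begin{proof}
By (b) and Zorn's lemma there is a maximal element $q$ among the members of $\mathcal C$ with kernel $\ker p$. Consider Peetre's $K$-functional
\[
q'(f)=\inf\{\|a\|+2q(h): f=a+h\}.
\]
It is a seminorm with $q\le q'\le2q$ and $q'\le\|\cdot\|$. It is submultiplicative, because
\[
\|aa'\|+2q(ah'+ha'+hh')\le(\|a\|+2q(h))(\|a'\|+2q(h')).
\]
By (a) and maximality, $q'=q$.

So if $q(f)<r$, we can write $f=a_1+h_1$ with $\|a_1\|<r$ and $q(h_1)<r/2$. Iterating gives $f=a_1+\dots+a_n+h_n$ with $\|a_n\|<2^{1-n}r$ and $q(h_n)<2^{-n}r$. The sum $a=\sum_na_n$ satisfies $\|a\|\le2r$ and $q(f-a)=0$. Hence $\dist(f,\ker p)\le2q(f)$, and (a) finishes the proof.
\end{proof}

The next proposition will give us condition (b). The central subgroup in its statement is there for the sake of the induction.

\begin{prop}\label{prop:key}
Let $G$ be a countable virtually solvable group with a central subgroup $Z$, and let $(Y_n)$ be a sequence of $G$-modules with almost invariant vectors. Let $\pi$ be a representation of $G$ with the following property.
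\begin{itemize}
\item[$(*)$] If $K$ is a subgroup containing $Z$, and $\eta$ is a character of $K$ which is bounded by some $Y_n$, then $\eta\prec\pi|_K$.
\end{itemize}
Then $1_G\prec\pi$.
\end{prop}

\begin{proof}
We write $v_n$ for the almost invariant vectors. Note that $(*)$ persists when we pass to a subsequence or to subquotients.

Put $d=\vdl(G/Z)$. We define the \emph{complexity} of $(G,Z)$ to be $2d-1$ if $d\ge1$ and \eqref{eq:B} holds for some abelian normal subgroup $B$, and to be $2d$ otherwise. The proof is by induction on the complexity.

Suppose $d=0$. Then $[G,G]$ is finite by Schur's theorem. Averaging $v_n$ over $[G,G]$ and passing to the submodules of $[G,G]$-fixed vectors, we may assume that $G$ acts through $G^{\mathrm{ab}}=G/[G,G]$. Let $\Sigma$ be the set of characters of $G$ which are bounded by some $Y_n$. By $(*)$ it suffices to show that $1_G\in\overline\Sigma$.

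If this fails, regularity gives $u,u'\in\ell^1(G^{\mathrm{ab}})$ with $\widehat u(1_G)=1$, $uu'=u$ and $\widehat{u'}|_\Sigma=0$. By Gelfand theory $1-u'$ is invertible on each $Y_n$, so $u$ acts as zero. This contradicts $\|uv_n-v_n\|\to0$.

Now let $d\ge1$. Fix $B$ as in \eqref{eq:B}, abelian if possible, and fix a finite set $F\subseteq G$. By Lemma \ref{lem:positive} it is enough to find a state in $S(\pi)$ which is nonnegative on $F$.

\medskip
\noindent\emph{Step 1: Preparing the modules.}
Let $M$ be a subgroup of $Z$. If $\dist(v_n,Y_n(M))\to0$, Lemma \ref{lem:active} gives submodules with almost invariant vectors on which $M$ is active. Otherwise a subsequence of the quotients $Y_n/Y_n(M)$ has almost invariant vectors, and $M$ acts trivially on these. We apply this successively to the countably many subgroups
\[
M_{g,q}=\big\langle[[b,g],b']^q: b,b'\in B\big\rangle\subseteq Z,\qquad g\in G,\ q\ge1,
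\]
and take a diagonal sequence. We may thus assume that each $M_{g,q}$ is either active on $Y_n$ for all large $n$, or acts trivially on $Y_n$ for all large $n$. In the second case we call it \emph{null}.

The commutator map $B/Z\times B/Z\to Z$ is bimultiplicative and $G$-invariant. Therefore
\begin{equation}\label{eq:M}
M_{g^{-1},q}=M_{hgh^{-1},q}=M_{g,q},\qquad M_{gh,qq'}\subseteq M_{g,q}M_{h,q'}.
\end{equation}
It follows that
\[
H=\{g: M_{g,1}\text{ is null}\},\qquad H'=\{g: M_{g,q}\text{ is null for some }q\}
\]
are normal subgroups of $G$. Let $G_0/H$ be the largest locally finite normal subgroup of $H'/H$, and put $E=F\cap G_0$.

\medskip
\noindent\emph{Step 2: Sections of smaller complexity.}
The group $H_0=\langle E\rangle\cap H$ has finite index in $\langle E\rangle$, so it is finitely generated. Choose $q$ such that $M_{g,q}$ is null for all $g\in E$. Let $Z_1$ be generated by these groups $M_{g,q}$ together with the groups $M_{h,1}$, $h\in H_0$. By \eqref{eq:M}, finitely many null subgroups generate $Z_1$. After discarding finitely many terms, we may therefore assume that $Z_1$ acts trivially on every $Y_n$. Put
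\[
A=\{a\in B:[a,B]\subseteq Z_1\},\qquad C=\{c\in B:[c,g]\in A\text{ for all }g\in E\}.
\]
Then $A$ is a normal subgroup of $G$ containing $Z$, and $C/A$ is the subgroup of $B/A$ fixed by $E$. The definition of $Z_1$ gives
\begin{equation}\label{eq:AC}
[B,H_0]\subseteq A,\qquad b^q\in C\quad\text{for all }b\in B.
\end{equation}
For $g\in E$ and $T\subseteq E$ put
\[
N_g=\langle[c,g]:c\in C\rangle,\qquad N_T=\langle Z_1,\,N_t:t\in T\rangle,\qquad L_T=\langle T\rangle A.
\]
The group $N_T$ lies in $A$, and it contains $[A,B]$ and $[A,t]$ for $t\in T$. Hence it is normal in $\langle T\rangle B$. In the quotient $Q=\langle T\rangle B/N_T$, the image of $A$ is central and $\langle T\rangle$ commutes with $C$.

We claim that $(L_T/N_T,A/N_T)$ has smaller complexity than $(G,Z)$. If $B$ is abelian, then $A=B$ and $\vdl(L_T/A)<d$, which proves the claim.

Otherwise $(G,Z)$ has complexity $2d$. The group $L_1=\langle T\rangle\cap H_0$ has finite index in $\langle T\rangle$ and is finitely generated. By \eqref{eq:AC}, the commutators $[b,h]$ with $b\in B$ and $h\in L_1$ are central in $Q$. In $Q$ they are therefore multiplicative in both variables, and $[b,h]^q=[b^q,h]=1$. So $h\mapsto[\,\cdot\,,h]$ maps $L_1$ homomorphically into an abelian group of exponent dividing $q$. Its kernel $L_2$ has finite index, and $L_2A$ commutes with $B$ in $Q$. Now
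\[
B'=\{b\in L_T\cap B:[b,B]\subseteq N_T\}
\]
is normal in $L_T$, is abelian modulo $N_T$, and contains $L_2A\cap B$. As $L_2A$ has finite index in $L_T$, we get $\vdl(L_T/B')\le\vdl(G/B)<d$. Since also $\vdl(L_T/A)\le d$, the new complexity is at most $2d-1$.

\medskip
\noindent\emph{Step 3: Choosing $T$ and applying the induction hypothesis.}
Choose $T\subseteq E$ maximal subject to
\[
\limsup_n\dist(v_n,Y_n(N_T))>0.
\]
This is possible because the empty set satisfies the condition. Passing to a subsequence, we may assume that the images $\bar v_n$ of $v_n$ in the $L_T/N_T$-modules $\bar Y_n=Y_n/Y_n(N_T)$ have norms bounded away from zero. For $g\in E\setminus T$, maximality gives
\[
\dist(\bar v_n,\bar Y_n(N_g))\le\dist(v_n,Y_n(N_{T\cup\{g\}}))\to0.
\]
The images of these groups $N_g$ are central in $L_T/N_T$. Lemma \ref{lem:active} thus yields $L_T/N_T$-submodules $Y'_n\subseteq\bar Y_n$ with almost invariant vectors, on which $N_g$ is active for every $g\in E\setminus T$.

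Fix $j\ge1$. Let $S_j$ be the set of $\varphi\in S(\pi)$ such that $\varphi|_A$ is a character bounded by $Y'_n$ for some $n\ge j$. Let $\pi'$ be the direct sum of the GNS representations of the states $\varphi|_{L_T}$, $\varphi\in S_j$. In each summand $N_T$ acts trivially and $A$ acts by the scalars $\varphi|_A$.

Consider a character of a group between $A$ and $L_T$ which is bounded by $Y'_n$ for some $n\ge j$. It is bounded by $Y_n$, so by $(*)$ it extends to a member of $S_j$. Hence the induction hypothesis applies to $(L_T/N_T,A/N_T)$, the modules $(Y'_n)_{n\ge j}$ and $\pi'$. It gives a unit vector $\xi$ with
\[
\sum_{t\in T}\|\pi'(t)\xi-\xi\|^2<1/j.
\]
Some normalized component of $\xi$ satisfies the same inequality, so we may take $\xi$ in a single summand. That summand is contained in $\pi_\varphi|_{L_T}$ for some $\varphi\in S_j$, and hence $\xi$ defines a state $\varphi_j\in S(\pi)$. Write $(\pi_j,\xi_j)$ for the GNS representation of $\varphi_j$. We have arranged the following.
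\begin{enumerate}
\item[(1)] The restriction $\eta_j=\varphi_j|_A$ is a character bounded by $Y_{n_j}$ for some $n_j\ge j$.
\item[(2)] The character $\eta_j$ is trivial on $N_T$, and nontrivial on $N_g$ for each $g\in E\setminus T$.
\item[(3)] We have $\|\pi_j(t)\xi_j-\xi_j\|\to0$ for each $t\in T$.
\end{enumerate}

\medskip
\noindent\emph{Step 4: Elements with small commutators lie in $G_0$.}
Put $y_j=\eta_j|_Z$, and let $R_j$, $V_j$ and $\nu_j$ be the objects associated with $y_j$ in Section \ref{sec:forms}. As $G$ is countable, we may pass to a subsequence along which $\nu(g)=\lim_j\nu_j(g)$ exists in $\N\cup\{\infty\}$ for every $g$. Then $G_1=\{g:\nu(g)<\infty\}$ is a normal subgroup of $G$. We show that $G_1\subseteq G_0$.

The character $y_j$ is trivial on $M_{g,q}$ exactly when $q(g-1)V_j=0$. By (1) and Step 1, this holds for all large $j$ if $M_{g,q}$ is null, and fails for all large $j$ otherwise. In particular $H\subseteq G_1$, and any element which acts trivially on infinitely many $V_j$ lies in $H$. Taking $q=\nu(g)$ for $g\in G_1$, we also see that $G_1\subseteq H'$.

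Let $\Gamma$ be a finitely generated subgroup of $G_1$. By Lemma \ref{lem:forms}(i) there is $r$ such that, for all large $j$, the group $\Gamma$ acts on $V_j$ through a group of order at most $r$. Among any $r+1$ elements of $\Gamma$, two act in the same way on infinitely many $V_j$, and so agree modulo $H$. Thus $G_1/H$ is a locally finite normal subgroup of $H'/H$, which proves $G_1\subseteq G_0$. In particular $F\cap G_1\subseteq E$.

\medskip
\noindent\emph{Step 5: Averaging.}
Let $D_j/R_j$ be the subgroup of $V_j$ fixed by $F\cap G_1$. By Lemma \ref{lem:forms}(i) there is $m$ with $[B:D_j]\le m$ for all large $j$. Put
\[
\psi_j=(\varphi_j^C)^{D_j}\in S(\pi).
\]
For $g\in F\setminus G_1$, Lemma \ref{lem:forms}(ii) gives $|\psi_j(g)|^2\le m^2/\nu_j(g)\to0$.

Let $g\in F\cap G_1$. For $b\in D_j$ we have $[b,g]\in R_j$. For $c\in C$ we have $[c,g]\in A$, because $g\in E$. Moreover, $\pi_j(R_j)$ commutes with $\pi_j(B)$, since $Z$ acts in $\pi_j$ by the scalars $y_j$. Together with \eqref{eq:mult} this gives
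\[
\varphi_j(cbgb^{-1}c^{-1})=\varphi_j([c,g][b,g]g)=\eta_j([c,g])\,\big\langle\pi_j([b,g])\pi_j(g)\xi_j,\xi_j\big\rangle.
\]

We now use the identity $[bb',g]=b[b',g]b^{-1}[b,g]$. Since $\eta_j$ is trivial on $[A,B]$, it shows that $c\mapsto\eta_j([c,g])$ is a character of $C$. By (2), the mean of this character is $1$ if $g\in T$ and $0$ if $g\notin T$. The same identity shows that $b\mapsto\pi_j([b,g])$ is a representation of $D_j$. Its mean is the orthogonal projection $P_{j,g}$ onto its invariant vectors. Hence $\psi_j(g)=0$ if $g\notin T$, while for $g\in T$ property (3) gives
\[
\psi_j(g)=\langle P_{j,g}\pi_j(g)\xi_j,\xi_j\rangle=\|P_{j,g}\xi_j\|^2+o(1).
\]
Every cluster point of $(\psi_j)$ in $S(\pi)$ is therefore nonnegative on $F$, as required.
\end{proof}

Combining the last two results settles the case of the trivial representation.

\begin{prop}\label{prop:trivial}
Let $\pi$ be a representation of a countable virtually solvable group $G$. If $\ker_1\pi\subseteq\ker_11_G$, then $1_G\prec\pi$.
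\end{prop}

\begin{proof}
Let $\mathcal C$ consist of those $p\in\mathcal N(\ell^1(G))$ such that $\eta\prec\pi|_K$ for every subgroup $K$ and every character $\eta$ of $K$ bounded by $p$. The seminorm $\|\pi(\cdot)\|$ lies in $\mathcal C$. Condition (a) of Lemma \ref{lem:seminorm} holds because boundedness of a character is insensitive to constant factors.

To check (b), let $p$ be the supremum of a chain in $\mathcal C$, and let $\eta$ be a character of a subgroup $K$ which is bounded by $p$. As $K$ is countable and amenable, there are probability measures $\mu_n$ on $K$ with $\|k\mu_n-\mu_n\|_1\to0$ for all $k\in K$. The pointwise products $f_n=\bar\eta\mu_n$ satisfy $\eta(f_n)=1$. So some member $p_n$ of the chain has $p_n(f_n)\ge1/2$.

Let $Y_n$ be the Hausdorff completion of $\ell^1(K)$ with respect to $p_n$. We let $k\in K$ act on it by left multiplication with $\overline{\eta(k)}k$, which is isometric. Since
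\[
\|\overline{\eta(k)}kf_n-f_n\|_1=\|k\mu_n-\mu_n\|_1\to0,
\]
the $K$-modules $Y_n$ have almost invariant vectors. If a character $\chi$ of a subgroup $K'\subseteq K$ is bounded by $Y_n$, then $\chi\cdot\eta|_{K'}$ is bounded by $p_n$, and hence weakly contained in $\pi|_{K'}$. Thus the representation $\bar\eta\otimes\pi|_K$ satisfies $(*)$ with trivial $Z$. Proposition \ref{prop:key} gives $1_K\prec\bar\eta\otimes\pi|_K$, that is, $\eta\prec\pi|_K$. This proves (b).

By Lemma \ref{lem:seminorm}, the seminorm $\dist(\cdot,\ker_1\pi)$ lies in $\mathcal C$. Our hypothesis implies that it bounds $1_G$, so $1_G\prec\pi$.
\end{proof}

To pass to arbitrary representations, we show that weak containment can be tested on finite-dimensional representations of subgroups. Write $\rho\sqsubseteq\pi$ if $\tau\prec\rho|_K$ implies $\tau\prec\pi|_K$, for every subgroup $K$ and every finite-dimensional irreducible representation $\tau$ of $K$. This relation is preserved under restriction to a subgroup, and under replacing $\rho$ by a representation weakly contained in it.

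\begin{prop}\label{prop:test}
Let $\pi$ and $\rho$ be representations of a countable virtually solvable group $G$. If $\rho\sqsubseteq\pi$, then $\rho\prec\pi$.
\end{prop}

\begin{proof}
Let $Z$ be a normal subgroup which acts in $\rho$ by a scalar character $y$, for instance the trivial subgroup. We argue by induction on $d=\vdl(G/Z)$. It suffices to treat the irreducible representations weakly contained in $\rho$. If $d=0$, these are finite-dimensional and there is nothing to prove. So let $d\ge1$, choose $B$ as in \eqref{eq:B}, and put $R=R_y$. Then $R$ consists of the $b\in B$ for which $\rho(b)$ commutes with $\rho(B)$.

\medskip
\noindent\emph{Case 1: $R$ acts in $\rho$ by a scalar character $x$.}
Here $\rho$ need not be irreducible. The character $x$ is $G$-invariant. Let $\Delta$ be the set of $g\in G$ such that $\rho(g)$ commutes with $\rho(D)$ for some subgroup $D$ of finite index in $B$. We may always take $D\supseteq R$. The set $\Delta$ is a normal subgroup containing $R$, and $\nu_y$ is finite on it.

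Let $\Delta_0$ be generated by $R$ and finitely many elements of $\Delta$, and choose one $D$ which works for all of them. By Lemma \ref{lem:forms}(i), the kernel of the action of $\Delta_0$ on $V_y$ has finite index. On this kernel, $g\mapsto x([\,\cdot\,,g])$ is a homomorphism into the finite group of characters of $B/D$. Hence the subgroup $\Delta_1$ of those $g\in\Delta_0$ for which $\rho(g)$ commutes with $\rho(B)$ has finite index. As $\Delta_1\cap B=R$, we get $\vdl(\Delta_0/R)<d$. By induction $\rho|_{\Delta_0}\prec\pi|_{\Delta_0}$. Since $\Delta_0$ was arbitrary, $\rho|_\Delta\prec\pi|_\Delta$.

Let $\theta\in S(\rho)$, and choose $\varphi\in S(\pi)$ which agrees with $\theta$ on $\Delta$. Given a finite set $F\subseteq\Delta$, take $D\supseteq R$ of finite index in $B$ such that $\rho(D)$ commutes with $\rho(F)$. Then $\psi=\varphi^D$ agrees with $\theta$ on $F$ and with $x$ on $R$.

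We claim that $\psi(g)=0$ for $g\notin\Delta$. If $\nu_y(g)=\infty$, this is Lemma \ref{lem:forms}(ii). Otherwise the subgroup $\{b\in D:[b,g]\in R\}$ has finite index in $B$. Since $g\notin\Delta$, it contains an element $b$ with $x([b,g])\ne1$. Then
\[
\psi(g)=\psi(bgb^{-1})=x([b,g])\psi(g),
\]
and the claim follows.

Letting $F$ grow, we find that the extension by zero of $\theta|_\Delta$ lies in $S(\pi)$. As $\theta$ was arbitrary, $\Ind_\Delta^G(\rho|_\Delta)\prec\pi$. This induced representation is $\rho\otimes\lambda_{G/\Delta}$, which weakly contains $\rho$ because $G/\Delta$ is amenable.

\medskip
\noindent\emph{Case 2: $\rho$ is irreducible.}
Take $x$ and $\kappa$ as in Proposition \ref{prop:EH}. Since $\kappa$ is contained in $(\Ind_{G_x}^G\kappa)|_{G_x}$, we have $\kappa\prec\rho|_{G_x}$. Consequently $\kappa\sqsubseteq\pi|_{G_x}$ and $x|_Z=y$, and the latter implies $B\subseteq G_x$. The argument of Case 1 now applies to $G_x$ and $\kappa$, with the same $Z$, $B$ and $R$. It gives $\kappa\prec\pi|_{G_x}$.

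Every state in $S(\kappa)$ therefore extends to a state in $S(\pi)$. The extension restricts to $x$ on $R$, so it vanishes outside $G_x$. Hence $\rho\prec\Ind_{G_x}^G\kappa\prec\pi$.
\end{proof}

The main theorem now follows by a tensor product argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inclusion $\ker_1\pi\subseteq\ker_1\rho$ passes to subgroups, and each element of $\C[G]$ is supported in a finitely generated subgroup. So we may assume that $G$ is countable and virtually solvable. By Proposition \ref{prop:test} it suffices to show that $\rho\sqsubseteq\pi$.

Let $\tau\prec\rho|_K$ be a finite-dimensional irreducible representation of a subgroup $K$, with matrix entries $\tau_{ab}$. Then $\ker_1(\pi|_K)\subseteq\ker_1\tau$. Suppose $f\in\ell^1(K)$ is annihilated by $\pi|_K\otimes\bar\tau$. Then each pointwise product $f\overline{\tau_{ab}}$ is annihilated by $\pi$, and hence by $\tau$. So $f$ is annihilated by $\tau\otimes\bar\tau$, which contains $1_K$. Proposition \ref{prop:trivial} now gives $1_K\prec\pi|_K\otimes\bar\tau$.

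This means that there are operators $W_n\colon\mathcal H_\tau\to\mathcal H_\pi$ of norm one with
\[
\|\pi(k)W_n-W_n\tau(k)\|\to0,\qquad k\in K.
\]
Every cluster point of $(W_n^*W_n)$ is a positive operator of norm one commuting with $\tau$, and so equals the identity. Thus the $W_n$ are asymptotically isometric, and $\|\tau(f)\|\le\|\pi(f)\|$ for $f\in\C[K]$. Hence $\tau\prec\pi|_K$.
\end{proof}

Since $*$-regularity passes along homomorphisms with dense range, the theorem applies well beyond group algebras.

\begin{cor}\label{cor:span}
Let $\A$ be a unital Banach $*$-algebra containing a norm bounded group $G$ of unitaries with dense linear span. If the finitely generated subgroups of $G$ are virtually solvable, then $\A$ is $*$-regular.
\end{cor}

\begin{proof}
The inclusion of $G$ extends to a $*$-homomorphism $\Phi\colon\ell^1(G)\to\A$ with dense range. Let $\pi$ and $\rho$ be $*$-representations of $\A$ with $\ker\pi\subseteq\ker\rho$. They are continuous, and we may assume that they are unital. Theorem \ref{thm:main}, applied to $\pi\circ\Phi$ and $\rho\circ\Phi$, gives $\|\rho(a)\|\le\|\pi(a)\|$ on the range of $\Phi$, and hence on $\A$.
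\end{proof}

\section{Examples}\label{sec:examples}

Theorem \ref{thm:main} applies directly to virtually polycyclic groups, metabelian groups, free solvable groups and wreath products of solvable groups. For linear groups it gives a characterization.

\begin{exmp}[Linear groups]
Let $k$ be any field, and let $G$ be a subgroup of $\mathrm{GL}_n(k)$ with the discrete topology. Then
\[
G\text{ is $*$-regular}\iff G\text{ is $C^*$-unique}\iff G\text{ is amenable}.
\]
The forward implications hold for all groups \cite{BoidolUnique}. If $G$ is amenable, it has no nonabelian free subgroup. Its finitely generated subgroups are then virtually solvable by the Tits alternative \cite{Tits}, and Theorem \ref{thm:main} applies.
\end{exmp}

The class of groups in Theorem \ref{thm:main} is closed under extensions with arbitrary abelian kernel. This lets us absorb both a unit space and a twist into the group.

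\begin{exmp}[Twisted transformation groupoids]
Let $G$ be as in Theorem \ref{thm:main}, acting on a locally compact Hausdorff space $X$. Let $\sigma$ be a normalized continuous $2$-cocycle on $\G=X\rtimes G$, and let $\ell^1(\G,\sigma)$ be the $I$-norm completion of $C_c(\G,\sigma)$, as in \cite{AO}. We show that $\ell^1(\G,\sigma)$ is $*$-regular.

Let $\mathcal B$ be the space of continuous functions on $\G$ for which the norm $\sum_{g}\sup_{x}|f(x,g)|$ is finite. With the $\sigma$-twisted operations it is a unital Banach $*$-algebra. Consider the functions which have modulus one on a single bisection $X\times\{g\}$ and vanish elsewhere. They form a group of unitaries of norm one with dense span. This group is an extension of $G$ by the abelian group $C(X,\T)$, so $\mathcal B$ is $*$-regular by Corollary \ref{cor:span}.

The algebra $\mathcal B$ acts by multipliers on $\ell^1(\G,\sigma)$ and on $C^*(\G,\sigma)$. Hence a nondegenerate $*$-representation $\pi$ of $\ell^1(\G,\sigma)$ determines a $*$-representation $\tilde\pi$ of $\mathcal B$ which agrees with $\pi$ on $C_c(\G,\sigma)$, and
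\[
\ker\tilde\pi=\{b\in\mathcal B: b\,C_c(\G,\sigma)\subseteq\ker\pi\}.
\]
So $\ker\pi\subseteq\ker\rho$ implies $\ker\tilde\pi\subseteq\ker\tilde\rho$. This gives $\|\rho(f)\|\le\|\pi(f)\|$ on the dense subalgebra $C_c(\G,\sigma)$, as required. When $X$ is a point, we obtain $*$-regularity of all twisted group algebras $\ell^1(G,\sigma)$.
\end{exmp}

Following \cite{AT}, a discrete group $G$ has the \emph{ideal separation property} if distinct closed ideals of $C^*_r(G)$ have distinct intersections with $\ell^1(G)$. For amenable groups this is $*$-regularity. Austad and Thiel ask whether every discrete group has this property. Known results on ghost operators lead to a counterexample.

\begin{exmp}[A group without the ideal separation property]\label{ex:nonexact}
Let $\Gamma$ be a finitely generated group without property A \cite{Osajda}. An element of the uniform Roe algebra $\ell^\infty(\Gamma)\rtimes_r\Gamma\subseteq B(\ell^2(\Gamma))$ is a \emph{ghost} if its matrix entries vanish at infinity. The ghosts form a closed ideal containing the compact operators. By a theorem of Roe and Willett \cite{RW}, the failure of property A implies that there is a non-compact ghost $W$.

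The $\{\pm1\}$-valued functions span a dense subspace of $\ell^\infty(\Gamma)$. So there is a countable $\Gamma$-invariant group $A$ of such functions with $W\in C^*(A,\lambda(\Gamma))$. Put $G=A\rtimes\Gamma$. The natural representation $\pi$ of $G$ on $\ell^2(\Gamma)$ is induced from a character of the amenable group $A$, and therefore extends to $C^*_r(G)$. Let $I$ and $J$ be the preimages in $C^*_r(G)$ of the ghosts and of the compact operators, respectively. Then $J\subsetneq I$.

For $f\in\ell^1(G)$ we have $\pi(f)=\sum_\gamma a_\gamma\lambda(\gamma)$ with $a_\gamma\in\ell^\infty(\Gamma)$ and $\sum_\gamma\|a_\gamma\|_\infty<\infty$. If $\pi(f)$ is a ghost, each $a_\gamma$ lies in $c_0(\Gamma)$, so $\pi(f)$ is compact. Hence $I\cap\ell^1(G)=J\cap\ell^1(G)$, and the countable group $G$ does not have the ideal separation property.
\end{exmp}

\end{document}
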